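\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}[1]{X^{\R}_{#1}}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Real permutohedral varieties via embedded tori]{The cohomology rings of real permutohedral varieties via embedded tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Yoon expressed the rational cohomology ring of the real permutohedral variety through alternating permutations. Their argument rests on a general cup product formula for real toric spaces and on the topology of certain subcomplexes of the Coxeter complex.

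We give a short direct proof that needs neither. Alternating permutations index embedded tori that form a basis of the rational homology, and the product formula is the multiplication in the cohomology of these tori. The Betti numbers are obtained along the way.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Weyl chambers of a root system form a complete fan, which defines a smooth projective toric variety \cite{Procesi}. In type $A_n$ this is the \emph{permutohedral variety}, which also occurs as a Hessenberg variety \cite{DPS} and as a Losev--Manin moduli space \cite{LM}. Its real points form a closed $n$-manifold $\X{A_n}$, the \emph{real permutohedral variety}.

Henderson \cite{Henderson} found that the $k$th rational Betti number of $\X{A_n}$ is $\binom{n+1}{2k}a_{2k}$, where $a_{2k}$ counts the alternating permutations of $2k$ letters; see \cite{Suciu} for another proof. He used the work of Rains \cite{Rains}, which reduces the rational homology of real De Concini--Procesi models, and implicitly their cup products, to poset homology. An explicit multiplication table for $H^\ast(\X{A_n};\Q)$ was obtained by Choi and Yoon \cite{CY}, and Yoon \cite{Yoon} adapted their method to type $B$. Our purpose is to give a simpler proof of the theorem of Choi and Yoon.

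For $I\subset[n+1]=\{1,\ldots,n+1\}$, let $\Perm_I$ be the set of words in which each element of $I$ occurs exactly once. For $J\subset I$, let $\rho_J(x)$ be the word obtained from $x\in\Perm_I$ by deleting the letters outside $J$. If $|I|=2k$, we divide $x=(x_1x_2/\cdots/x_{2k-1}x_{2k})$ into $k$ \emph{blocks}, and $\Alt_I$ is the set of those $x$ with $x_1<x_2>x_3<\cdots<x_{2k}$. The set $\Alt_\emptyset$ consists of the empty word. Let $M_I\subset\Q\langle\Perm_I\rangle$ be the span of all elements
\begin{gather}
(ab)+(ba),\label{rel1}\\
(ab/cd)-(ac/bd)+(ad/bc)+(bc/ad)-(bd/ac)+(cd/ab).\label{rel2}
\end{gather}
Here we display one block, or two consecutive blocks, at any position of a word; the other blocks are the same in all terms.

For disjoint sets $I_1$ and $I_2$ of sizes $2k$ and $2l$, we use the following notation.
\begin{itemize}
\item A word $z\in\Perm_{I_1\cup I_2}$ is \emph{restrictable} if each of its blocks lies in $I_1$ or in $I_2$, and $\cR_{I_1,I_2}$ is the set of restrictable words in $\Alt_{I_1\cup I_2}$.
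\item For a restrictable $z$, the permutation $\sigma_z\in\fS_{k+l}$ lists the positions $\sigma_z(1)<\cdots<\sigma_z(k)$ of the blocks in $I_1$, and then the positions $\sigma_z(k+1)<\cdots<\sigma_z(k+l)$ of the blocks in $I_2$. Its sign is the factor written $(-1)^{\kappa_{I_1,I_2}(z)}$ in \cite{CY}.
\end{itemize}

\begin{theorem}[Choi--Yoon]\label{main}
For each $I\subset[n+1]$ of even size, $\Alt_I$ is a basis of $\Q\langle\Perm_I\rangle/M_I$. Write $x=\sum_{\alpha\in\Alt_I}\cC^\alpha_x\,\alpha$ for the expansion of $x\in\Perm_I$ in this basis. There is an isomorphism of graded $\Q$-algebras
$$
\bigoplus_{k=0}^{\lfloor\frac{n+1}{2}\rfloor}\bigoplus_{I\in\binom{[n+1]}{2k}}\frac{\Q\langle\Perm_I\rangle}{M_I}\cong H^\ast(\X{A_n};\Q),
$$
where the left side is graded by $k$, and the product of $\alpha\in\Alt_{I_1}$ and $\beta\in\Alt_{I_2}$ is
\begin{equation}\label{product}
\alpha\smile\beta=
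\begin{cases}
\displaystyle\sum_{z\in\cR_{I_1,I_2}}\sgn(\sigma_z)\,\cC^\alpha_{\rho_{I_1}(z)}\,\cC^\beta_{\rho_{I_2}(z)}\cdot z,&\text{if }I_1\cap I_2=\emptyset,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

The only earlier proof known to us is that of \cite{CY}. It starts from the theorem of Choi and Park \cite{CP20}, which expresses the cohomology ring through full subcomplexes of the Coxeter complex and maps into their joins. From \cite{CP15} it takes a homotopy reduction of these subcomplexes, their shellability and their Betti numbers. It then constructs cross-polytope cycles, proves their independence by means of the weak order, and computes their images in the joins.

None of these steps is needed here. We use only the affine charts of the variety and standard properties of singular (co)homology, and the proof has two ideas. In Section~\ref{sec:tori} we split the homology into eigenspaces for the sign changes of the coordinates, one for each even subset $I$. To compute the eigenspace of $I$, we \emph{reorder the letters so that those of $I$ are the smallest} and take the usual cell decomposition for that order. The only cells that contribute are then indexed by $\Alt_I$, and their closures are tori. These tori form a basis, and no boundary map has to be computed. In Section~\ref{sec:product} we evaluate a cup product on each torus, where it becomes a product of two monomials in an exterior algebra. This gives \eqref{product}.

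Several of our tools are well known. The cells are the real points of the Bia{\l}ynicki-Birula cells; see \cite{BB,DPS} and \cite[Section~5.2]{Fulton}, and \cite{DJ,CC} for cell decompositions and shellings in the real setting. The grading by even subsets appears in \cite{Henderson,Suciu}. The maps in Section~\ref{sec:prelim} are the standard maps between Losev--Manin spaces \cite{LM,BatBl}. Pulling classes back along forgetful maps and testing them on boundary strata is a method used in \cite{EHKR} for $\overline{M}_{0,n}(\R)$; see also \cite{Rains}. The short straightening argument in Theorem~\ref{additive} is essentially that of \cite{CY}. Our contribution is the order adapted to $I$ and the resulting direct route to Theorem~\ref{main}.

Section~\ref{sec:further} records two by-products of the proof.

\section{Preliminaries}\label{sec:prelim}

Homology and cohomology have rational coefficients. We fix an orientation of $S^1=\R\cup\{\infty\}$ and give $T^k=(S^1)^k$ the product orientation. Thus $H^\ast(T^k)$ is the exterior algebra on the classes $\theta_1,\ldots,\theta_k$ coming from the factors, and $\theta_1\cdots\theta_k$ has value $1$ on $[T^k]$.

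Let $N\subset[n+1]$ have $m\geq1$ elements. The chambers $\{y_{w_1}\geq\cdots\geq y_{w_m}\}$, for $w\in\Perm_N$, define a fan in $\R^N/\R(1,\ldots,1)$, with the image of $\Z^N$ as lattice. Let $\X{N}$ be the real locus of its toric variety, so that $\X{[n+1]}=\X{A_n}$, and let $\X{\emptyset}$ be a point.

By construction, $\X{N}$ is covered by charts $U_w=\R^{m-1}$ with coordinates $s_i=t_{w_i}/t_{w_{i+1}}$, where the $t_a$ are homogeneous coordinates on the dense orbit. Each ratio $t_a/t_b$ with $a\neq b$ extends to a continuous map $\X{N}\to S^1$, written $p\mapsto p_{ab}$. On $U_w$ it is given by
\begin{equation}\label{ratios}
p_{w_iw_j}=s_is_{i+1}\cdots s_{j-1},\qquad p_{w_jw_i}=1/p_{w_iw_j}\qquad(i<j).
\end{equation}

Given $p\in U_w$, cut $w$ into \emph{pieces}, by cutting after $w_i$ whenever $s_i=0$. The orbit of $p$ corresponds to the face of the chamber of $w$ on which $y$ is constant on each piece. A chart is the union of the orbits of the faces of its chamber \cite[Section~3.1]{Fulton}, so
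\begin{equation}\label{charts}
p\in U_v\iff v\text{ is obtained from $w$ by permuting letters within the pieces.}
\end{equation}
By \eqref{ratios}, $p_{ab}=0$ exactly when $a$ lies in an earlier piece than $b$. Hence the ratios $p_{ab}$ determine the charts containing $p$, and then $p$ itself. We may therefore describe maps by their effect on ratios. Each of the following is continuous, as one sees in the charts.
\begin{itemize}
\item The group $\fS_N$ acts on $\X{N}$ by relabelling, and $G=\{\pm1\}^N$ acts by $(gp)_{ab}=g_ag_bp_{ab}$.
\item For $I\subset N$, the \emph{forgetful map} $\pi_I\colon\X{N}\to\X{I}$ keeps the ratios $p_{ab}$ with $a,b\in I$. It maps $U_w$ to $U_{\rho_I(w)}$ by monomials.
\item For disjoint $A$ and $B$, the \emph{concatenation} $\X{A}\times\X{B}\to\X{A\cup B}$ keeps the ratios within $A$ and within $B$, and sets $p_{ab}=0$ for $a\in A$ and $b\in B$. For nonempty $A$ and $B$ it maps $U_v\times U_w$ to $U_{vw}$ by $(s,s')\mapsto(s,0,s')$.
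\item For $I\subset N$, let $\delta$ be the decreasing word on $N\setminus I$. The map $\iota_I\colon\X{I}\to\X{N}$ sends $p$ to the concatenation of the origin of $U_\delta$ with $p$.
\end{itemize}
The maps $\pi_I$ and $\iota_I$ are $G$-equivariant, and $\pi_J\iota_I=\pi_J$ for $J\subset I$. In particular, $\pi_I\iota_I$ is the identity.

The characters of $G$ are $\chi_I(g)=\prod_{a\in I}g_a$ for $I\subset N$. Every $\Q[G]$-module $V$ is the direct sum of its eigenspaces
$$
V_I=\{v\in V\mid gv=\chi_I(g)v\text{ for all }g\in G\},
$$
and the functor $V\mapsto V_I$ is exact. The space $H^\ast(\X{N})_I$ is dual to $H_\ast(\X{N})_I$. Both vanish when $|I|$ is odd, because $(-1,\ldots,-1)$ acts trivially on $\X{N}$. Since $G$ acts on cohomology by ring automorphisms,
\begin{equation}\label{grading}
H^k(\X{N})_{I_1}\smile H^l(\X{N})_{I_2}\subset H^{k+l}(\X{N})_{I_1\triangle I_2},
\end{equation}
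where $\triangle$ is the symmetric difference.

\section{Permutations as tori in $\X{A_n}$}\label{sec:tori}

Let $I\subset N\subset[n+1]$ with $|I|=2k$. The ratio $p_{ab}$ identifies $\X{\{a,b\}}$ with $S^1$. Concatenating these circles over the blocks of $x\in\Perm_I$ gives an embedding $\tau_x\colon T^k\to\X{I}$. Explicitly, $\tau_x(r_1,\ldots,r_k)$ is the point $p$ with
\begin{equation}\label{torus}
p_{x_{2i-1}x_{2i}}=r_i,\qquad p_{ab}=0\ \text{ if $a$ lies in an earlier block of $x$ than $b$.}
\end{equation}
An element $g\in G$ acts on this torus by $r_i\mapsto g_{x_{2i-1}}g_{x_{2i}}r_i$, a map of degree $\chi_I(g)$. Hence the class $[\tau_x]=(\tau_x)_\ast[T^k]$ lies in $H_k(\X{I})_I$.

\begin{lemma}\label{basis}
The classes $(\iota_I)_\ast[\tau_\alpha]$, for $\alpha\in\Alt_I$, form a basis of $H_\ast(\X{N})_I$. In particular, this space is concentrated in degree $k$.
\end{lemma}

\begin{proof}
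Reorder $N$ so that every letter of $I$ is smaller than every letter of $N\setminus I$, keeping the usual order within each of these two sets. We use this order throughout the proof, and we order $\Perm_N$ lexicographically.

\medskip\noindent\textbf{Step 1. The cells.}
For $w\in\Perm_N$, put
$$
F_w=\X{N}\setminus\bigcup_{v<w}U_v,\qquad F'_w=F_w\setminus U_w,\qquad e_w=F_w\cap U_w.
$$
The $F_w$ form a decreasing filtration of $\X{N}$ by closed $G$-invariant real subvarieties, and $F'_w$ is the term after $F_w$, empty for the last $w$. By \eqref{charts}, a point of $U_w$ lies in no earlier chart exactly when all its pieces are increasing. Thus
$$
e_w=\{s\in U_w\mid s_i=0\text{ whenever }w_i>w_{i+1}\}
$$
is a coordinate subspace, with one coordinate for each ascent $w_i<w_{i+1}$.

The compact algebraic pair $(F_w,F'_w)$ is triangulable, and $F_w/F'_w$ is the sphere $e_w\cup\{\infty\}$. So $H_\ast(F_w,F'_w)$ is one-dimensional, and $g\in G$ acts on it by its determinant on $e_w$, namely
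$$
\prod_{w_i<w_{i+1}}g_{w_i}g_{w_{i+1}}.
$$
Call a maximal increasing segment of $w$ a \emph{run}. The product telescopes along each run. It therefore equals $\chi_{E(w)}(g)$, where $E(w)$ is the set of first and last letters of the runs of length at least two.

\medskip\noindent\textbf{Step 2. The cells with character $\chi_I$.}
Suppose that $E(w)=I$. A run of length at least two ends in $I$, so by our choice of order it lies in $I$. All its letters then belong to $E(w)$, so its length is exactly two. The letters outside $I$ are the runs of length one. Each of them either begins $w$ or follows a larger letter, so they stand at the beginning of $w$ in decreasing order. Hence $w=\delta\alpha$ with $\alpha\in\Alt_I$. Consequently $H_\ast(F_w,F'_w)_I=0$ for all $w$ not of this form.

\medskip\noindent\textbf{Step 3. Their closures.}
Let $w=\delta\alpha$ with $\alpha\in\Alt_I$. The ascents of $w$ are the blocks of $\alpha$, so $\iota_I\tau_\alpha$ maps $\R^k\subset T^k$ homeomorphically onto $e_w$. It maps $T^k$ into $F_w$ by continuity, and it maps the points with an infinite coordinate outside $U_w$, hence into $F'_w$. Thus the class of this torus in $H_k(F_w)_I$ maps to a generator of $H_\ast(F_w,F'_w)$.

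By Steps 2 and 3, for every $w\in\Perm_N$ the long exact sequence of the pair gives a short exact sequence
$$
0\to H_\ast(F'_w)_I\to H_\ast(F_w)_I\to H_\ast(F_w,F'_w)_I\to0.
$$
As we pass through the filtration from $\emptyset$ to $\X{N}$, each $w=\delta\alpha$ adds the class of its torus to a basis, and the other $w$ add nothing.
\end{proof}

\begin{example}
For $N=\{1,2,3\}$ with the usual order, the cells are as follows.
$$
\begin{array}{c|cccccc}
w&123&132&213&231&312&321\\\hline
\dim e_w&2&1&1&1&1&0\\
E(w)&\{1,3\}&\{1,3\}&\{1,3\}&\{2,3\}&\{1,2\}&\emptyset
\end{array}
$$
This order is adapted to $I=\{1,2\}$, to which only $w=312$ contributes. For $I=\{1,3\}$ it leaves three cells and a boundary map to compute. The adapted order $1<3<2$ leaves the single cell $w=213$.
\end{example}

\begin{lemma}\label{relations}
The linear map $\Q\langle\Perm_I\rangle\to H_k(\X{I})_I$ given by $x\mapsto[\tau_x]$ vanishes on $M_I$.
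\end{lemma}

\begin{proof}
If $x=(x'/y/x'')$, then $[\tau_x]$ is the image of $[\tau_{x'}]\times[\tau_y]\times[\tau_{x''}]$ under concatenation. So it suffices to treat \eqref{rel1} for $k=1$ and \eqref{rel2} for $k=2$. The first case holds because $\tau_{(ba)}(r)=\tau_{(ab)}(1/r)$, and $r\mapsto1/r$ reverses the orientation of $S^1$.

Let $k=2$, and let $V$ be the quotient of $\Q\langle\Perm_I\rangle$ by the elements \eqref{rel1}. The six words with increasing blocks form a basis of $V$, and five of them are alternating. By Lemma~\ref{basis} with $N=I$, the kernel of $V\to H_2(\X{I})_I$ is a line $\Q v$. This map commutes with relabelling, so $\fS_I$ acts on $v$ by the trivial character or by the sign character. If $(ab/cd)$ occurs in $v$, then exchanging $a$ and $b$ negates its coefficient, so the character is the sign. The coefficients in \eqref{rel2} are the signs of the six words as rearrangements of $abcd$. Hence each element \eqref{rel2} is a multiple of $v$.
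\end{proof}

\begin{theorem}\label{additive}
The maps
$$
\Q\langle\Alt_I\rangle\longrightarrow\frac{\Q\langle\Perm_I\rangle}{M_I}\xrightarrow{\ x\mapsto[\tau_x]\ }H_k(\X{I})_I\xrightarrow{\ (\iota_I)_\ast\ }H_\ast(\X{A_n})_I
$$
are isomorphisms.
\end{theorem}

\begin{proof}
By \eqref{rel1}, the words with increasing blocks span the quotient. If such a word is not alternating, it has consecutive blocks $ab/cd$ with $a<b<c<d$. Then \eqref{rel2} expresses it through five lexicographically later words with increasing blocks. By induction, the first map is surjective. By Lemma~\ref{basis}, the composite of the first two maps and the composite of all three are bijective. So each map is bijective.
\end{proof}

This proves the first assertion of Theorem~\ref{main}, and it gives $[\tau_x]=\sum_\alpha\cC^\alpha_x[\tau_\alpha]$. Let $\{\alpha^\ast\}$ be the basis of $H^k(\X{I})_I$ dual to $\{[\tau_\alpha]\}$. Then
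\begin{equation}\label{coefficient}
\tau_x^\ast(\alpha^\ast)=\cC^\alpha_x\,\theta_1\cdots\theta_k\qquad\text{for }x\in\Perm_I\text{ and }\alpha\in\Alt_I.
\end{equation}
Put $\Psi(\alpha)=\pi_I^\ast(\alpha^\ast)\in H^k(\X{A_n})_I$. Since $\pi_I\iota_I$ is the identity, these classes form the basis of $H^\ast(\X{A_n})_I$ dual to $\{(\iota_I)_\ast[\tau_\alpha]\}$. Summing over $I$, we obtain an isomorphism of graded vector spaces
$$
\Psi\colon\bigoplus_{k=0}^{\lfloor\frac{n+1}{2}\rfloor}\bigoplus_{I\in\binom{[n+1]}{2k}}\frac{\Q\langle\Perm_I\rangle}{M_I}\longrightarrow H^\ast(\X{A_n}).
$$

\section{Cup products in $H^\ast(\X{A_n})$}\label{sec:product}

The following statement completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{multiplicative}
For $\alpha\in\Alt_{I_1}$ and $\beta\in\Alt_{I_2}$, we have $\Psi(\alpha)\smile\Psi(\beta)=\Psi(\alpha\smile\beta)$, where $\alpha\smile\beta$ is given by \eqref{product}.
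\end{theorem}

We first restrict a single factor to a torus.

\begin{lemma}\label{restriction}
Let $J\subset I\subset[n+1]$ have even sizes, with $|J|=2k$, and let $\alpha\in\Alt_J$ and $z\in\Perm_I$. Let $i_1<\cdots<i_q$ be the positions of the blocks of $z$ contained in $J$. Then
$$
(\iota_I\tau_z)^\ast\Psi(\alpha)=
\begin{cases}
\cC^\alpha_{\rho_J(z)}\,\theta_{i_1}\cdots\theta_{i_k},&\text{if }q=k,\\
0,&\text{if }q<k.
\end{cases}
$$
\end{lemma}

\begin{proof}
The left side is $(\pi_J\tau_z)^\ast(\alpha^\ast)$. By \eqref{torus}, the point $\pi_J\tau_z(r)$ depends only on $r_{i_1},\ldots,r_{i_q}$, so $\pi_J\tau_z$ factors through $T^q$. If $q<k$, then $H^k(T^q)=0$. If $q=k$, then $\pi_J\tau_z(r)=\tau_{\rho_J(z)}(r_{i_1},\ldots,r_{i_k})$, and \eqref{coefficient} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multiplicative}]
Let $|I_1|=2k$, $|I_2|=2l$ and $I=I_1\triangle I_2$. By \eqref{grading}, the class $u=\Psi(\alpha)\smile\Psi(\beta)$ lies in $H^{k+l}(\X{A_n})_I$. If $I_1$ meets $I_2$, then $|I|<2(k+l)$, and this space is zero by Lemma~\ref{basis}.

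Suppose that $I_1$ and $I_2$ are disjoint. For $z\in\Alt_I$, the coefficient of $\Psi(z)$ in $u$ is the value of $(\iota_I\tau_z)^\ast u$ on $[T^{k+l}]$. By Lemma~\ref{restriction}, it vanishes unless $z$ is restrictable, and in that case
\begin{align*}
(\iota_I\tau_z)^\ast u&=\cC^\alpha_{\rho_{I_1}(z)}\,\cC^\beta_{\rho_{I_2}(z)}\,\theta_{\sigma_z(1)}\cdots\theta_{\sigma_z(k+l)}\\
&=\sgn(\sigma_z)\,\cC^\alpha_{\rho_{I_1}(z)}\,\cC^\beta_{\rho_{I_2}(z)}\,\theta_1\cdots\theta_{k+l}.
\end{align*}
These are the coefficients in \eqref{product}.
\end{proof}

\begin{example}
Take $\alpha=(14/36)$, $\beta=(25)$ and $z=(13/25/46)$. Forgetting the letters $2$ and $5$ sends $\tau_z(r_1,r_2,r_3)$ to $\tau_{(13/46)}(r_1,r_3)$, and $\cC^{\alpha}_{(13/46)}=1$ by \eqref{rel2}. So $\Psi(\alpha)$ restricts to $\theta_1\theta_3$ on the torus of $z$, while $\Psi(\beta)$ restricts to $\theta_2$. The coefficient of $z$ in $\alpha\smile\beta$ is therefore $-1$, in agreement with \cite[Example~4.3]{CY}.
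\end{example}

\section{Further discussions}\label{sec:further}

\begin{remark}
The product can be stated without the coefficients $\cC^\alpha_x$. By Theorem~\ref{additive}, evaluation on the classes $(\iota_I)_\ast[\tau_x]$ identifies $H^\ast(\X{A_n})_I$ with the space of linear forms on $\Q\langle\Perm_I\rangle$ that vanish on $M_I$. Let $f$ and $h$ be such forms for disjoint sets $I_1$ and $I_2$. Lemma~\ref{restriction} does not require $z$ to be alternating, so
$$
(f\smile h)(z)=\sgn(\sigma_z)\,f(\rho_{I_1}(z))\,h(\rho_{I_2}(z))
$$
for every restrictable $z\in\Perm_{I_1\cup I_2}$, and $(f\smile h)(z)=0$ for all other $z$. Thus the cup product is the signed shuffle product on sequences of blocks.
\end{remark}

\begin{remark}
The eigenspace decomposition only requires $2$ to be invertible. The proof of Lemma~\ref{basis} therefore shows that $H_\ast(\X{A_n};\Z[1/2])$ is free on the same tori. Hence the classes $\Psi(\alpha)$ form a basis of the subring $H^\ast(\X{A_n};\Z[1/2])$ of $H^\ast(\X{A_n};\Q)$, and \eqref{product} is its multiplication table. The coefficients $\cC^\alpha_x$ are integers, by the straightening in the proof of Theorem~\ref{additive}.
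\end{remark}

\end{document}
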